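\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\ab}{{\mathrm{ab}}}

\begin{document}
\title[A short proof of the Chen--Kwasik theorem]
{A short proof of the Chen--Kwasik theorem on symmetric homotopy $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Chen and Kwasik that a symplectic
homotopy $K3$ surface is minimally exotic if one of the groups $L_2(7)$, $A_6$,
$M_{20}$, $A_{4,4}$, $T_{192}$, $T_{48}$ acts on it effectively and
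symplectically. Fixed points are counted only for elements of order $2$ and $4$.
The study of elements of odd order by pseudoholomorphic curves is replaced by a
character computation and by one inequality, which comes from the homology
sequence of a $4$-manifold with boundary.
\end{abstract}

\maketitle

\section{Introduction}

A symplectic homotopy $K3$ surface is a closed symplectic $4$-manifold
$(X,\omega)$ that admits an orientation-preserving homeomorphism to a $K3$
surface. In particular $X$ is simply connected and spin, with $b_2^+=3$ and
$b_2^-=19$. Knot surgery \cite{FS} produces infinitely many diffeomorphism types
of such manifolds. To measure how far one of them is from being standard, Chen
and Kwasik \cite{CK2} use the rank $r_X$ of the subgroup of $H^2(X;\Z)$ generated
by the Seiberg--Witten basic classes. They call $X$ \emph{minimally exotic} when
$r_X=0$, as it is for the standard $K3$ surface.

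Mukai \cite{Mu} found eleven maximal groups among the finite groups of
automorphisms of complex $K3$ surfaces that fix the holomorphic $2$-form. The
main theorem of \cite{CK2} (Theorem 1.0 in the arXiv version, whose numbering we
follow) says that six of them can act symplectically on $X$ only when $r_X=0$.

\begin{theorem}[Chen--Kwasik]\label{main}
Suppose that a group $G$ isomorphic to one of
$$
L_2(7),\quad A_6,\quad M_{20},\quad A_{4,4},\quad T_{192},\quad T_{48}
$$
acts smoothly and effectively on a symplectic homotopy $K3$ surface $(X,\omega)$
and preserves $\omega$. Then $c_1(K_X)=0$ and $r_X=0$.
\end{theorem}

The purpose of this note is to give a simpler proof. For $g\in G$ let $\tr(g)$ be
the trace of $g$ on $H^\ast(X;\R)$, and for a subgroup $H\subset G$ put
$$
\mu(H)=\dim H^\ast(X;\R)^H=\frac{1}{|H|}\sum_{g\in H}\tr(g).
$$
As in \cite{CK2}, the aim is to find a subgroup $H\subset[G,G]$ with
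$\mu(H)\leq 5$. Chen and Kwasik evaluate every term of the sum, and most of their
work concerns elements of order $3$, $5$ and $7$. They represent the canonical
class by an invariant union of pseudoholomorphic curves, using the equivariant
Seiberg--Witten--Taubes theory of \cite{CK1}. They then examine, group by group,
the possible actions on each configuration of curves, and exclude homologically
trivial actions by McCooey's theorem \cite{McC}.

Our point is that none of these odd order traces needs to be computed. For
$L_2(7)$ and $A_6$, the traces of the elements of order $2$ and $4$ already force
$\mu\leq 5$. In the other four cases $[G,G]$ contains a subgroup
$N\cong(\Z_2)^4$ or $Q_8$ that is normalized by a suitable element $g$ of odd
order. This element acts by conjugation on the isotropy groups of $N$, hence on
the first homology of the links of the singular points of $X/N$. It moves too much
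of that homology to be able to fix much of $H^2(X;\R)^N$. Lemma \ref{quotient}
makes this precise.

Besides the classical fixed point formulas \cite{AB,AS} and two character tables
\cite{Con}, we use two standard facts about the Seiberg--Witten invariant $SW_X$
of a closed, simply connected symplectic $4$-manifold $(X,\omega)$ with $b_2^+>1$.
Neither involves a group action.

\begin{itemize}
\item[(A)] (Taubes \cite{T1,T2}.) The class $c_1(K_X)$ is basic, that is,
$SW_X(c_1(K_X))\neq 0$. Every basic class $\beta\neq\pm c_1(K_X)$ satisfies
$|\beta\cdot[\omega]|<c_1(K_X)\cdot[\omega]$. In particular, $c_1(K_X)=0$ implies
$r_X=0$.
\item[(B)] (Adjunction inequality; see \cite[Theorem 2.4.8]{GS}.) If
$\Sigma\subset X$ is a closed, connected, oriented, smoothly embedded surface with
$[\Sigma]\neq0$ and $\Sigma^2\geq 0$, then $\chi(\Sigma)+\Sigma^2\leq 0$.
\end{itemize}

\vspace{2mm}

{\bf Remarks} \hspace{2mm}
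(1) Lemmas \ref{commutator} and \ref{fixed} below are contained in Lemmas 2.1
and 2.2 of \cite{CK2}, and we prove them in full. The statement about involutions
is due to Bryan \cite{Bry}; here it is deduced from (B) and the Atiyah--Bott
dichotomy for spin involutions \cite{AB}. The argument for elements of order $4$
is a condensed form of the one in \cite{CK2}. The orientation argument in
Lemma \ref{commutator} is modeled on Donaldson's for the $K3$ surface \cite{D}.

(2) For holomorphic actions, where all traces are known in advance, the use of
characters goes back to Mukai \cite{Mu}; see \cite{OZ,KOZ} for $L_2(7)$ and $A_6$.
Lemma \ref{quotient} is an equivariant, topological relative of the discriminant
group counts of Nikulin \cite{N} and Xiao \cite{Xiao}. Similar exact sequences
appear in \cite[Lemma 3.4]{CK2}, where $r_X=0$ is a hypothesis.

\vspace{2mm}

Section 2 contains the three lemmas, followed by the proof of Theorem \ref{main}
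in three cases.

\section{Proof of Theorem \ref{main}}

Let a finite group $G$ act effectively and symplectically on a symplectic homotopy
$K3$ surface $(X,\omega)$. Fix a $G$-invariant compatible almost complex structure,
and give $X$ the resulting metric. Then $H^2(X;\R)=H^+\oplus H^-$, where $H^\pm$
are the $G$-invariant spaces of self-dual and anti-self-dual harmonic forms, and
$\omega\in H^+\cong\R^3$. Let $G_0$ be the kernel of the action of $G$ on $H^+$.

\begin{lemma}\label{commutator}
$[G,G]\subset G_0$.
\end{lemma}

\begin{proof}
The invariant $SW_X$ is natural under orientation-preserving diffeomorphisms, and
it changes sign when the orientation of $H^+$ is reversed. Since $G$ fixes
$c_1(K_X)$ and $SW_X(c_1(K_X))\neq0$, it preserves the orientation of $H^+$. It
also fixes $\omega$, so $G/G_0$ embeds in the abelian group $SO(2)$.
\end{proof}

\begin{lemma}\label{fixed}
Let $g\in G_0$.
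\begin{itemize}
\item[(1)] If $g$ has order $2$, then it has exactly $8$ fixed points, and
$\tr(g)=8$.
\item[(2)] If $g$ has order $4$, then it has exactly $4$ fixed points, and
$\tr(g)=4$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Lefschetz formula, $\tr(g)$ is the Euler characteristic of the fixed point
set. Put $\Sign(g)=\tr(g|H^+)-\tr(g|H^-)$. Since $g\in G_0$,
\begin{equation}\label{eight}
\tr(g)+\Sign(g)=2+2\tr(g|H^+)=8 .
\end{equation}
The spin structure of $X$ is unique, so $g$ has a lift $\hat g$ to it.

(1) The fixed point set consists of $n$ isolated points and of connected
symplectic surfaces $\Sigma_j$. The $G$-signature theorem gives
$\Sign(g)=\sum_j\Sigma_j^2$, so \eqref{eight} reads
$$
n+\sum_j\bigl(\chi(\Sigma_j)+\Sigma_j^2\bigr)=8 .
$$
No term of the sum is positive. This follows from (B) if $\Sigma_j^2\geq0$, and
otherwise $\Sigma_j^2\leq-2$ because the intersection form is even. Hence
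$n\geq 8$.

Now $\hat g^2$ covers the identity, so it is a constant $\pm1$. At an isolated
fixed point $\hat g$ is the element $\pm e_1e_2e_3e_4$ of $Spin(4)$, with square
$1$. At a point of $\Sigma_j$ it is $\pm e_1e_2$, with square $-1$, where
$e_1,e_2$ is an orthonormal basis of the normal plane. Since $n>0$, there are no
surfaces $\Sigma_j$. Thus $n=8$.

(2) By (1), $g^2$ has $8$ fixed points, and its lift $\sigma=\hat g^2$ satisfies
$\sigma^2=1$. At a fixed point $x$ of $g$ we have $(dg_x)^2=-1$. So $dg_x$ is
$\mathrm{diag}(i,-i)$ or $\mathrm{diag}(i,i)$ under a suitable oriented isometry
$T_xX\cong\C^2$. Let $s_+$ and $s_-$ be the numbers of points of these two types.
Then $\tr(g)=s_++s_-$, and the $G$-signature theorem gives $\Sign(g)=s_+-s_-$.
By \eqref{eight}, $s_+=4$. It remains to show that the two types cannot both occur.

The Dirac operator $\Gamma(S^+)\to\Gamma(S^-)$ has complex index
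$-\operatorname{sign}(X)/8=2$. Its indices $k_\pm$ on the $(\pm1)$-eigenspaces of
$\sigma$ are even, since both the operator and $\sigma$ are quaternionic linear.
Hence $k_+-k_-=2-2k_-\equiv2\pmod 4$. At a fixed point $x$ of $g^2$, the lift
$\sigma=\pm e_1e_2e_3e_4$ acts on $S_x^+$ by a sign $\epsilon_x$ and on $S_x^-$ by
$-\epsilon_x$. The Atiyah--Bott formula gives
$$
k_+-k_-=\sum_x\frac{\tr(\sigma|S_x^+)-\tr(\sigma|S_x^-)}{|\det(1-d(g^2)_x)|}
=\frac14\sum_x\epsilon_x .
$$
The left side has absolute value at least $2$, so the eight signs $\epsilon_x$ are
all equal.

Finally, $SU(S_x^+)$ is the double cover of $SO(\Lambda_x^+)$. The matrix
$\mathrm{diag}(i,-i)$ acts trivially on $\Lambda^+_x$, whereas
$\mathrm{diag}(i,i)$ acts as a rotation through $\pi$. So $\epsilon_x=1$ at a
point of the first type and $\epsilon_x=-1$ at a point of the second. Therefore
$s_-=0$.
\end{proof}

For the third lemma, let $N\subset G_0$ be isomorphic to $(\Z_2)^4$ or to the
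quaternion group $Q_8$, and let $g\in G$ be an element of odd order that
normalizes $N$. By Lemma \ref{fixed}, only finitely many points $x\in X$ have a
nontrivial isotropy group $N_x\subset N$. Remove open balls of the same small
radius around these points. What remains is a simply connected manifold $X^\circ$
on which $N$ acts freely, and $g$ acts on the compact oriented manifold
$B=X^\circ/N$, preserving the orientation. The boundary of $B$ has one component
$\s^3/N_x$ for each $N$-orbit $[x]$ of removed points. With integer coefficients,
and writing $\ab$ for abelianization,
$$
H_1(B)=N^{\ab},\qquad H_1(\partial B)=\bigoplus_{[x]}N_x^{\ab}.
$$
On both groups $g$ acts by conjugation, taking the summand at $[x]$ to the summand
at $[gx]$. Indeed, the class of $h\in N$ is represented by a path in $X^\circ$ from
a point $y$ to $hy$, and $g$ carries it to a path from $gy$ to $(ghg^{-1})gy$.

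For a finitely generated abelian group $M$ with an action of $\langle g\rangle$,
define
$$
d(M)=\text{the rank of $1-g$ on the $\Z_2$-vector space $M/2M$}.
$$

\begin{lemma}\label{quotient}
$\mu(\langle N,g\rangle)\leq\mu(N)+2\,d(N^{\ab})-d(H_1(\partial B))$.
\end{lemma}

\begin{proof}
If $M'\to M\to M''\to0$ is an equivariant exact sequence, then
$d(M)\leq d(M')+d(M'')$. This is because the sequence stays exact modulo $2$, and
representations over $\Z_2$ of a group of odd order are completely reducible.

The homology sequence of $(B,\partial B)$, the duality
$H_2(B,\partial B)\cong H^2(B)$ and the universal coefficient theorem give
equivariant exact sequences
\begin{gather*}
H^2(B)\to H_1(\partial B)\to N^{\ab}\to0,\\
\operatorname{Ext}(N^{\ab},\Z)\to H^2(B)\to F\to 0,
\end{gather*}
where $F=\operatorname{Hom}(H_2(B),\Z)$. The map to $N^{\ab}$ is onto because
every element of $N$ has a fixed point. The group $N^{\ab}$ is a $\Z_2$-vector
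space and $\operatorname{Ext}(N^{\ab},\Z)$ is its dual, so $d$ takes the same value
on both. Hence
$$
d(H_1(\partial B))\leq 2\,d(N^{\ab})+d(F).
$$
The group $F$ is free, and the rank of an integer matrix does not increase on
reduction modulo $2$. So $d(F)$ is at most the rank of $1-g$ on
$$
F\otimes\R=H^2(X^\circ;\R)^N=H^2(X;\R)^N,
$$
and this rank is $\mu(N)-\mu(\langle N,g\rangle)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
It suffices to find $H\subset[G,G]$ with $\mu(H)\leq5$. By Lemma
\ref{commutator}, such a subgroup fixes the $5$-dimensional space
$H^0\oplus H^+\oplus H^4$ pointwise, so $H^2(X;\R)^H=H^+$ is positive definite. The
class $c_1(K_X)$ is invariant and has square
$2\chi(X)+3\operatorname{sign}(X)=0$. It therefore vanishes, and $r_X=0$ by (A).

For the descriptions of the six groups and their commutator subgroups used below,
see \cite{Mu,Xiao}.

\vspace{2mm}

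{\it Case (1)}. $G=L_2(7)$ or $A_6$. Take $H=G=[G,G]$, and choose $b\in G$ of order
$4$. To a character $\psi$ attach the triple $(\psi(1),\psi(b^2),\psi(b))$. By
Lemma \ref{fixed}, the character $\tr$ has triple $(24,8,4)$. The triples of the
irreducible complex characters are as follows \cite{Con}:
$$
\begin{array}{llllll}
L_2(7): & (6,2,0), & (1,1,1), & (3,-1,1), & (7,-1,-1), & (8,0,0);\\[1mm]
A_6: & (5,1,-1), & (1,1,1), & (8,0,0), & (9,1,1), & (10,-2,0).
\end{array}
$$
In each row, $\psi(b^2)-\psi(b)$ equals $2$ for the first triple and is at most $0$
for the others. Since $\tr(b^2)-\tr(b)=4$, at least two constituents of $\tr$,
counted with multiplicity, have the first triple.

Suppose that $\mu(G)\geq6$. Removing two such constituents and six trivial ones
from $\tr$ leaves a character $\theta$. For $L_2(7)$ its triple is $(6,-2,-2)$.
This is impossible, since the only irreducible character that is negative at $b$
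has degree $7$.

For $A_6$ the triple of $\theta$ is $(8,0,0)$. The irreducible characters of degree
less than $8$ are positive at $b^2$, so $\theta$ is irreducible of degree $8$. Such
a character takes the values $(1\pm\sqrt5)/2$ on elements of order $5$. But
$\theta$ is integer valued, because $\tr$ and the irreducible characters of degree
$1$ and $5$ are. Thus $\mu(G)\leq5$ for both groups.

\vspace{2mm}

{\it Case (2)}. $G=M_{20}$ or $A_{4,4}$. We apply Lemma \ref{quotient} with
$N\cong(\Z_2)^4$ and take $H=\langle N,g\rangle$. For any such $N\subset G_0$,
$$
\mu(N)=(24+15\cdot8)/16=9 .
$$
An isotropy group $N_x$ acts faithfully on $T_xX$, with every nontrivial element
acting as $-1$, so $|N_x|\leq2$. The $8$ fixed points of each involution therefore
form a single $N$-orbit. Hence $H_1(\partial B)=(\Z_2)^{15}$ has a basis indexed by
the involutions of $N$, which $g$ permutes by conjugation. If this permutation has
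$c$ orbits, then $d(H_1(\partial B))=15-c$, and Lemma \ref{quotient} becomes
$$
\mu(H)\leq 2\,d(N)+c-6 .
$$

The group $M_{20}=N\rtimes A_5$ is perfect, and $A_5$ acts faithfully on
$N=(\Z_2)^4$. Let $g\in A_5$ have order $5$. Its centralizer in $N$ is a proper
subgroup of order congruent to $16$ modulo $5$, hence trivial. So $d(N)=4$ and
$c=3$, which gives $\mu(H)\leq5$.

The group $A_{4,4}=(S_4\times S_4)\cap A_8$ has commutator subgroup
$A_4\times A_4$. Let $N$ be the product of the two Klein four-groups, and let $g$
be a $3$-cycle in the first factor. It fixes $3$ involutions of $N$ and permutes
the other $12$ freely. So $d(N)=2$ and $c=7$, which again gives $\mu(H)\leq5$.

\vspace{2mm}

{\it Case (3)}. $G=T_{192}$ or $T_{48}$. Here $[G,G]$ is
$(Q_8\ast Q_8)\rtimes\Z_3$ or $Q_8\rtimes\Z_3$, where $\ast$ is the central
product, and a generator $g$ of $\Z_3$ acts on each factor $Q_8$ by an automorphism
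of order $3$. Let $N$ be one such factor and $H=\langle N,g\rangle$. Then $g$
permutes the three subgroups of order $4$ in $N$ cyclically, and
$$
d(N^{\ab})=2,\qquad \mu(N)=(24+8+6\cdot4)/8=7 .
$$
By Lemma \ref{quotient}, it is enough to show that $d(H_1(\partial B))\geq6$.

Let $m$ be the number of points fixed by all of $N$. Each subgroup of order $4$ is
the full isotropy group of $4-m$ further points, and these fall into $N$-orbits of
size $2$. All these points are fixed by the central involution, so
$m+3(4-m)\leq8$. Hence $m=2$ or $m=4$.

If $m=2$, then $g$ fixes both points, and the two corresponding summands $N^{\ab}$
of $H_1(\partial B)$ contribute $2$ each to $d$. There are also three summands
$\Z_4$, permuted cyclically, which together contribute $2$. The total is $6$.

If $m=4$, there are four summands $N^{\ab}$. Either $g$ preserves each of them, and
they contribute $8$, or it preserves one and permutes the other three cyclically,
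and they contribute $2+4=6$.

So $\mu(H)\leq 7+4-6=5$, and the theorem is proved.
\hfill$\Box$

\begin{remark}
The proof applies to every finite group $G$ whose commutator subgroup contains one
of the five groups $H$ that occurred above, namely
$$
L_2(7),\quad A_6,\quad (\Z_2)^4\rtimes\Z_5,\quad A_4\times(\Z_2)^2,\quad
Q_8\rtimes\Z_3 .
$$
Moreover, once $H$ is known to act trivially on $H^+$, the symplectic form enters
the bound $\mu(H)\leq5$ only through Lemma \ref{fixed}(1). Bryan \cite{Bry} proved
that statement for all smooth orientation-preserving involutions of a homotopy
$K3$ surface that act trivially on $H^+$. Consequently, if one of these five groups
acts smoothly and effectively on any homotopy $K3$ surface $X$ with
$b_2^+(X/H)=3$, then $b_2^-(X/H)=0$.
\end{remark}

\end{document}
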